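# Epsilon cycles that retain the roots of unity of order prime to $p$

Claude

*Autonomous unpublished manuscript*

**Abstract.** Takeuchi attached to an $\ell$-adic sheaf on a smooth variety a cycle on its singular support that computes local and global epsilon factors modulo all roots of unity. In characteristic $p$ we construct a finer cycle that computes them modulo $p$-power roots of unity only. Its coefficients are Galois characters of the function fields of the components, with a quadratic twist. We prove the Milnor, pull-back and product formulas over every perfect field of characteristic $p$, for $\ell$-adic and mod $\ell$ coefficients. The formulas are exact when the sheaf is defined over a coefficient ring with no nontrivial $p$-th root of unity. In general, no cycle of this kind can remove the remaining ambiguity.

## 1. Introduction

### 1.1. Known results

Let $\mathcal F$ be a constructible complex on a smooth variety $X$ over a perfect field $k$ of characteristic $p>0$. If $X$ is a projective curve, $\det R\Gamma(X_{\bar k},\mathcal F)$ is a product of local epsilon factors. This is due to Laumon [La] for finite $k$, and to Yasuda [Ya] and Guignard [G1] in general.

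In any dimension, Beilinson [B2] defined the singular support $SS(\mathcal F)\subset T^*X$. Saito [S2] defined the characteristic cycle $CC(\mathcal F)$, which computes total dimensions of vanishing cycles and Euler characteristics; see [Ab, SXY] for recent extensions.

The best known analogue for determinants is Takeuchi's epsilon cycle [T1, Theorems 1.1–1.3]. It satisfies a Milnor formula, a pull-back formula and a product formula. All three hold **modulo all roots of unity**, and $k$ must be the perfection of a finitely generated field. They therefore do not detect the sign of a functional equation, and they have no content for finite coefficients.

Exact results of other kinds are known. Saito [S1] treated tamely ramified sheaves, and Umezaki–Yang–Zhao [UYZ] treated twists by lisse sheaves. Guignard [G2] proved an exact product formula on any proper scheme. Its factors come from iterated vanishing cycles rather than from a cycle on $T^*X$. For the constant sheaf, Takeuchi [T3] computed the local factors exactly in terms of bilinear forms. He asked there for a theory of epsilon cycles that treats arbitrary sheaves and keeps the roots of unity.

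### 1.2. Notation

Schemes over a field are separated and of finite type. Let $\ell\ne p$ be a prime. Let $\Lambda$ be a finite field of characteristic $\ell$, or the ring of integers of a finite extension of $\mathbb Q_\ell$, equipped with a nontrivial character $\psi:\mathbb F_p\to\Lambda^\times$. Every $\overline{\mathbb Z}_\ell$-complex is defined over such a ring. Put
$$A=\Lambda^\times/\mu_{p^\infty}(\Lambda).$$

For a field $F\supset k$, let $M(F)=\mathbb Z\times H^1(F,A)$, with the ring structure
$$(m,\chi)+(m',\chi')=(m+m',\chi\chi'),\qquad (m,\chi)(m',\chi')=(mm',\chi^{m'}\chi'^{\,m}).$$
We call $m$ the rank. Elements of rank $\pm1$ are units. A constructible complex $N$ of Galois representations has the class $[N]=(\operatorname{rk}N,\det N)$. Put $\mathbb L=[\Lambda(-1)]$.

For $a\in F^\times$, let $\kappa_a$ be the quadratic character of $F(\sqrt a)$, with values in $A$; take $\kappa_a=1$ if $p=2$. Put $\langle a\rangle=(1,\kappa_a)$. For a finite separable extension $F'/F$, induction of representations corresponds to
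$$\operatorname{tr}_{F'/F}(m,\chi)=\bigl(m[F':F],\ \delta_{F'/F}^{\,m}\operatorname{Cor}\chi\bigr),\qquad \delta_{F'/F}=\det\operatorname{Ind}1 .$$

Let $f:U\to\mathbb A^1_k=\operatorname{Spec}k[t]$ be universally locally acyclic (ULA) relative to $\mathcal F$ on a punctured neighbourhood of a closed point $u$. With $\Phi=R\Phi_f(\mathcal F)_u$, put
$$e(\mathcal F,f,u)=-\operatorname{tr}_{k(u)/k}\bigl(\operatorname{dimtot}\Phi,\ \varepsilon_0(\Phi,dt)\bigr)\in M(k).$$
Here $\varepsilon_0$ is the local epsilon character of Yasuda and Guignard [T1, §3.1]. Over a finite field, its value at geometric Frobenius is $(-1)^{\operatorname{dimtot}\Phi}$ times the classical constant.

Let $X$ have pure dimension $n$. Let $C=\bigcup C_a\subset T^*X$ be closed, conical and of pure dimension $n$. A *frame* for a component $C_a$ consists of generators $\pi_1,\dots,\pi_n$ of its ideal at its generic point, together with a basis of $\omega_X\otimes k(C_a)$. Two frames differ by an element $r\in k(C_a)^\times$, the transition determinant times the ratio of the bases. A *coefficient* of $C_a$ assigns to each frame an element
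$$(m_a,\chi_a)\in M(k(C_a)),$$
which is multiplied by $\langle r\rangle$ under a change of frame.

Let $\mathsf Z(C)$ be the group of families of coefficients whose residues cancel at every codimension one point of $C$. Section 3 makes this precise. It also defines an intersection number $(\alpha,\nu)_Z\in M(k)$, for $\alpha\in\mathsf Z(C)$, a $1$-form $\nu$, and an open and closed subset $Z\subset\nu^{-1}(C)$ proper over $k$.

At a transversal intersection this number is explicit. Suppose that $u$ is rational and that $\nu$ meets $C$ transversally at a smooth point $\nu(u)\in C_a$ of $C$. Use equations $\pi_i$ of $C$ at that point and the basis $dx_1\wedge\dots\wedge dx_n$. Then $\chi_a$ is unramified at $\nu(u)$, and
$$(\alpha,\nu)_u=\bigl(m_a,\ \chi_a|_{\nu(u)}\,\kappa_J^{m_a}\bigr),\qquad J=\det\Bigl(\frac{\partial(\pi_i\circ\nu)}{\partial x_j}\Bigr)(u).\tag{1.1}$$

Finally, define a unit $\gamma\in M(k)$ of rank $-1$ by
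$$\gamma=e(\Lambda_{\mathbb A^1},z^2/2,0)\quad(p\text{ odd}),\qquad 2\gamma=e(\Lambda_{\mathbb A^1},z^3,0)\quad(p=2).$$

### 1.3. New results

**Theorem A.** *Let $k$ be any perfect field of characteristic $p$, let $X$ be smooth of pure dimension $n$, and let $\mathcal F\in D^b_c(X,\Lambda)$. Let $C\supset SS(\mathcal F)$ be closed, conical and of pure dimension $n$.*

1. *(Milnor formula.) There is a unique $\mathcal E(\mathcal F)\in\mathsf Z(C)$ such that*
$$(\mathcal E(\mathcal F),df)_u=e(\mathcal F,f,u)\quad\text{in }M(k')$$
*for every perfect extension $k'/k$, every étale $U\to X_{k'}$, every function $f$ on $U$, and every isolated point $u$ of $df^{-1}(C)$. The ranks of its coefficients are the multiplicities of $CC(\mathcal F)$. It is independent of $C$, and it commutes with étale pull-back and with extension of the perfect base field.*

2. *(Pull-back.) If $Y$ is smooth of pure dimension $m$ and $h:Y\to X$ is properly $C$-transversal, then, with $h^!$ as in §3.3,*
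$$\mathcal E(h^*\mathcal F)=\gamma^{\,m-n}\,h^!\mathcal E(\mathcal F).$$

3. *(Product formula.) If $X$ is projective, then*
$$\bigl(\chi(X_{\bar k},\mathcal F),\ \det R\Gamma(X_{\bar k},\mathcal F)\bigr)=(\mathcal E(\mathcal F),0)_X\quad\text{in }M(k).$$

The theorem also gives local factors for $1$-forms that need not be closed. This yields an analogue, at the level of $A$-valued characters, of the Betti and de Rham factorizations of Beilinson [B1] and Patel [Pa].

**Corollary B.** *Let $X$ be projective, let $Z\subset X$ be closed with connected components $Z_i$, and let $\nu$ be a $1$-form on $X\setminus Z$ whose graph misses $SS(\mathcal F)$. There are canonical elements $e_{Z_i}(\mathcal F,\nu)\in M(k)$, depending only on a Nisnevich neighbourhood of $Z_i$, such that*
$$[R\Gamma(X_{\bar k},\mathcal F)]=\sum_i e_{Z_i}(\mathcal F,\nu).$$
*If $\nu$ extends across $Z_i=\{u\}$, the term is $(\mathcal E(\mathcal F),\nu)_u$. If moreover $\nu=df$ near $u$, it is $e(\mathcal F,f,u)$.*

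The last result concerns the quotient by $\mu_{p^\infty}$. There is a canonical decomposition $\Lambda^\times=\mu_{p^\infty}(\Lambda)\times A$, so $A$ is also a subgroup of $\Lambda^\times$.

**Proposition C.**

1. *Suppose that $\mathcal F$ is defined over a finite field or ring of integers $\Lambda_0$ with no nontrivial $p$-th root of unity, and that $\Lambda=\Lambda_0[\mu_p]$. Then the local epsilon characters and the determinant of cohomology take values in the subgroup $A$. Thus Theorem A computes them exactly.*

2. *Suppose that $k$ is finite, $X$ is projective and $\Lambda\subset\overline{\mathbb Q}_\ell$. If all Frobenius traces of $\mathcal F$ lie in a field with no nontrivial $p$-th root of unity, then Theorem A(3) determines the global epsilon factor exactly, including its sign.*

3. *Let $k$ be finite, $N\ge2$ and $\zeta\in\mu_{p^\infty}(\overline{\mathbb Z}_\ell)$. There is a sheaf of generic rank one on a curve, and there are two functions with the same $N$-jet at a point, whose differentials meet the singular support transversally there and whose local epsilon factors have ratio $\zeta$.*

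For $\nu=df$, formula (1.1) depends only on the $2$-jet of $f$. By part 3, a Milnor formula of this shape for all sheaves forces one to divide by all of $\mu_{p^\infty}$. In this sense Theorem A is optimal. We do not compute the $p$-primary part for general sheaves, and we do not treat characteristic zero.

The idea of obtaining a cycle from continuity in families is Saito's [S2], and we use Takeuchi's continuity theorem [T2]. In [T1], the resulting characters are made constant by the Katz–Lang theorem, which is where the roots of unity are lost. We keep these characters and show that continuity forces their residues to cancel. The quadratic twist is suggested by [T3].

**Convention.** When $A$ is infinite, groups of cycles mean inverse limits over its finite quotients. By the uniqueness in Theorem A(1), it suffices to treat each finite quotient. So in §§2–6, $A$ is a finite quotient of $\Lambda^\times$ of order prime to $p$.

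## 2. Known facts about local factors

A morphism $h:Y\to X$ of smooth schemes is *$C$-transversal* if $dh$ kills no nonzero covector of $Y\times_XC$. Then $dh$ is finite on $Y\times_XC$, and its image $h^\circ C$ contains $SS(h^*\mathcal F)$. The morphism is *properly* $C$-transversal if also $Y\times_XC$ has pure dimension $\dim Y$. If $h$ is $C$-transversal and $f$ is a function on $Y$ whose differential misses $h^\circ C$, then $f$ is ULA relative to $h^*\mathcal F$ [B2]. Points of $df^{-1}(C)$ are called characteristic points. At an isolated one, Saito's Milnor formula [S2, Theorems 5.9, 5.18] says that $(CC(\mathcal F),df)_u=-\operatorname{dimtot}R\Phi_f(\mathcal F)_u$.

**(L1) Formal properties** [T1, Theorems 3.1, 4.5]. The element $e(\mathcal F,f,u)$ is additive in triangles, Nisnevich local at $u$, and unchanged by adding a constant to $f$. At rational points it commutes with extension of the perfect base field. We have $e(\mathcal F(-1),f,u)=\mathbb L\,e(\mathcal F,f,u)$. If $\mathcal F$ is supported at a rational point $u$, then $e(\mathcal F,f,u)=[\mathcal F_u]$.

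**(L2) Proper maps.** If $\pi$ is proper and $f\pi$ is ULA relative to $\mathcal G$ outside a finite set of closed points $v$, then
$$e(R\pi_*\mathcal G,f,u)=\sum_{v\mapsto u}e(\mathcal G,f\pi,v).$$
Indeed, by proper base change the vanishing cycles on the left are the sum of the unramified inductions of those on the right. The invariants $\operatorname{dimtot}$ and $\varepsilon_0$ are given by the rank and determinant of the local Fourier transform ([La], [G1, Theorem 11.8]), and this transform commutes with unramified induction.

**(L3) Thom–Sebastiani.** At rational isolated characteristic points,
$$e(\mathcal F_1\boxtimes\mathcal F_2,f_1+f_2,(u_1,u_2))=e(\mathcal F_1,f_1,u_1)\,e(\mathcal F_2,f_2,u_2).$$
For $\ell$-adic coefficients see [T1, §3.4]. The vanishing cycles on the left are a local convolution [Il, Theorem 4.5], and the local Fourier transform turns convolution into tensor product [La, (2.7.2.2)]. The result extends to finite fields $\Lambda$. Illusie's theorem applies to them, the resulting identity for convolution is biadditive and compatible with reduction, and modular representations of finite groups lift virtually.

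**(L4) Continuity** ([T2, §4]; see also [T1, Theorem 4.5]). Let $S$ be smooth and connected, and let $P\to S$ be ULA relative to $\mathcal G$. Let $f:P\to\mathbb A^1_S$ be an $S$-morphism that is ULA outside a closed subset $Z$ finite over $S$. Then there is $\rho\in H^1(S,A)$ with the following property: for every point $s$ of $S$ with values in a perfect field, $s^*\rho$ is the character component of $\sum_{u\in Z_s}e(\mathcal G_s,f_s,u)$.

**(L5) The projective line.** If $K$ is a complex on $\mathbb P^1$ that is lisse near $\infty$, then
$$[R\Gamma(\mathbb P^1_{\bar k},K)]=(1+\mathbb L)[K_\infty]+\sum_{y\in|\mathbb A^1|}e(K,t,y).$$
On ranks this is the Grothendieck–Ogg–Shafarevich formula. On characters it is the product formula for the form $dt$; see [T1, Theorem 3.5] and, for finite coefficients, its proof. By [T1, Theorem 3.1(4),(5)], the local epsilon factor at $\infty$ is $(\det K_\infty)^{-2}\chi_{\rm cyc}^{2\operatorname{rk}K_\infty}$, which gives the form stated.

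## 3. Cycles with characters as coefficients

### 3.1. The coefficient system

We work in Morel's abelian category of homotopy modules over $k$, which is equivalent to the category of Milnor–Witt cycle modules [F2]. It contains Milnor–Witt K-theory $\mathbf K^{MW}_*$. It also contains Rost's cycle module [Ro]
$$\mathbf G_j(F)=H^{j+1}(F,A(j)),$$
on which the Hopf element $\eta$ acts by zero.

Let $\iota\in\mathbf G_{-1}(k)$ be the map $\widehat{\mathbb Z}'(1)\to\mu_2\to A$, where the prime denotes the prime-to-$p$ part. Take $\iota=0$ if $p=2$. Thus $[a]\iota=\kappa_a$. Define
$$\mathbf M_*=\operatorname{coker}\bigl(\mathbf K^{MW}_{*+1}\longrightarrow\mathbf K^{MW}_*\oplus\mathbf G_*,\quad x\mapsto(x\eta,-x\iota)\bigr).$$
Dividing by the image of $\mathbf G_*$ gives a rank map $\mathbf M_*\to\mathbf K^M_*$.

**Lemma 3.1.** *We have $\mathbf M_0(F)=M(F)$ and $\mathbf M_{-1}(F)=H^0(F,A(-1))$. The form $\langle a\rangle$ acts on the first group as $(1,\kappa_a)$ and on the second trivially.*

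*Proof.* The symbols $[a]$ generate $\mathbf K_1^{MW}(F)$, and $[a]\eta=\langle a\rangle-1$. So $\mathbf M_0(F)$ is the quotient of $GW(F)\oplus H^1(F,A)$ that identifies $\langle a\rangle-1$ with $\kappa_a$. The natural map from $\mathbb Z\oplus H^1(F,A)$ is therefore onto, and $(b,\chi)\mapsto(\operatorname{rk}b,\kappa_{\det b}\chi)$ is its inverse.

In degree $-1$, the map $\eta:GW(F)\to\mathbf K_{-1}^{MW}(F)=W(F)$ is onto. Its kernel is generated by the hyperbolic plane, which kills $\iota$. This gives the second equality. The actions follow from $\langle a\rangle=1+[a]\eta$. ∎

The transfer on $\mathbf M_0$ for a separable extension is the map $\operatorname{tr}$ of §1.2, because the determinant of the trace form defines $\delta_{F'/F}$. For a purely inseparable extension, the transfer on $\mathbf G_*$ is multiplication by the degree. It is therefore **bijective**. This is one place where we need $p\nmid|A|$.

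An element $(r,\lambda)\in M(k)$ acts on $\mathbf M_*$ by $x\mapsto rx+\operatorname{rk}(x)\cdot\lambda$. All operations below are linear for this action.

### 3.2. Intersection theory

For $P$ smooth, $Z\subset P$ closed and $L$ a line bundle, put
$$\mathrm{EC}^r_Z(P,L)=H^r_Z(P_{\rm Nis},\mathbf M_r(L)).$$
We use the following standard properties of cohomology with coefficients in a homotopy module; see [Mo, Chapter 5], [F1], [F2], [DJK] and [Fa].

**(I1)** These groups are computed by the Rost–Schmid complex, whose term of degree $i$ is
$$\bigoplus_{x\in Z\cap P^{(i)}}\mathbf M_{r-i}(k(x),\det N_x\otimes L).$$
Suppose that $Z$ has pure codimension $r$. Then an element of $\mathrm{EC}^r_Z(P,L)$ is a family of coefficients at the generic points of $Z$ whose total residue vanishes at each codimension one point of $Z$. Such elements glue in the Zariski topology. For connected $S$, purity gives $\mathrm{EC}^0(S)=\mathbb Z\times H^1(S,A)$.

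**(I2)** The groups have pull-backs along all morphisms of smooth schemes and along extensions of the perfect base field. They satisfy homotopy invariance and Nisnevich excision. They are unchanged when $L$ is tensored with a square, and they are modules over the Chow–Witt groups with supports.

**(I3)** If $g:P\to Q$ is proper on $Z$ and $d=\dim P-\dim Q$, there is a push-forward
$$g_*:\mathrm{EC}^r_Z(P,\omega_{P/Q}\otimes g^*L)\to\mathrm{EC}^{r-d}_{g(Z)}(Q,L).$$
It is induced by a map of Rost–Schmid complexes made of transfers, and it is bijective for a closed immersion. It satisfies functoriality, the projection formula and Tor-independent base change.

**(I4)** A section $s$ of a vector bundle $E$ has a Chow–Witt Euler class $\operatorname{eu}(s)$, supported on its zeros and twisted by $\det E$. This class commutes with pull-back and is multiplicative. If $s$ is transversal, it is the push-forward of $1$ from the zero locus. In a trivialization, applying an invertible matrix $g$ to $s$ multiplies the class by $\langle\det g\rangle$. For a unit $a$,
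$$\operatorname{eu}(ax^2,s')=\mathsf H\operatorname{eu}(x,s'),\qquad \mathsf H=1+\langle-1\rangle.$$
Note that $\langle a\rangle\mathsf H=\mathsf H$.

**Signs.** Reordering factors in products and in determinant lines introduces factors $\langle-1\rangle^c$, where $c$ depends only on the dimensions and degrees involved. We write $\doteq$ for equality up to such a factor, and we use (I3) and (I4) in this sense. The signs that matter will be determined by examples.

One compatibility is needed without a sign. For $q:P\to S$ smooth of relative dimension $d$, the map
$$q_*:\mathrm{EC}^d_Z(P,\omega_{P/S})\to\mathrm{EC}^0(S)$$
is induced by the trace $q_!q^!\to1$. It commutes exactly with arbitrary base change and with finite étale transfers. For $S=\operatorname{Spec}k$ we call it $\deg$. It is normalized so that $\operatorname{eu}(x_1,\dots,x_d)\otimes dx_1\wedge\dots\wedge dx_d$ on $\mathbb A^d$ has degree $1$.

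Now define
$$\mathsf Z(C)=\mathrm{EC}^n_C(T^*X,\omega_X),\qquad(\alpha,\nu)_Z=\deg\bigl((\nu^*\alpha)_Z\bigr),$$
where the subscript denotes the part supported on $Z$. The coefficient of $\alpha$ in a frame $(\pi,v)$ is defined by writing
$$\alpha=(m_a,\chi_a)\operatorname{eu}(\pi_1,\dots,\pi_n)\otimes v$$
at the generic point of $C_a$. By (I3), this expression extends over a smooth point of $C$ at which the frame is regular. Formula (1.1) then follows from (I4). On ranks, all these constructions are the usual ones for Chow groups.

### 3.3. Pull-back of cycles

For a $C$-transversal morphism $h:Y\to X$, consider
$$T^*X\xleftarrow{\,a\,}Y\times_XT^*X\xrightarrow{\,b\,}T^*Y.$$
The relative canonical bundle of $b$ is $\omega_Y\otimes\omega_X^{-1}$, and $b$ is finite on $a^{-1}C$. If $h$ is properly transversal, we therefore get a map $b_*a^*:\mathsf Z(C)\to\mathsf Z(h^\circ C)$.

Let $[T^*_XX]$ be the Euler class of the tautological form. We have $b_*a^*[T^*_XX]\doteq[T_Y^*Y]$. Define $h^!\doteq b_*a^*$, with the sign chosen so that
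$$h^![T_X^*X]=[T_Y^*Y].$$
Base change gives $(hh')^!\doteq h'^!h^!$. Unlike [S2] and [T1], we put no factor $(-1)^{n-m}$ into $h^!$; that sign is carried by $\gamma$.

## 4. Proof of the Milnor formula

### 4.1. A family of test functions

Suppose first that $X$ is affine, with étale coordinates $x:X\to\mathbb A^n$. Let $V\subset\mathcal O(X)$ be a finite-dimensional subspace containing the polynomials of degree at most $5$ in the $x_i$. Regard $V$ as an affine space, and put
$$\sigma:X\times V\to T^*X,\quad(u,f)\mapsto df(u),\qquad Z=\sigma^{-1}(C).$$
Let $q:X\times V\to V$ be the projection. Since $V$ contains the $x_i$, the map $\sigma$ is a trivial affine space bundle. Hence $Z$ has pure dimension $\dim V$, and
$$\sigma^*:\mathsf Z(C)\xrightarrow{\ \sim\ }\mathrm{EC}^n_Z(X\times V,\omega_X).\tag{4.1}$$
Let $Z^\circ\subset Z$ be the open subset where $q|_Z$ is quasi-finite. It parametrizes the functions in $V$ together with an isolated characteristic point.

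**Lemma 4.1.** *The complement $Z\setminus Z^\circ$ has codimension at least $2$ in $Z$.*

*Proof.* We may work over $\bar k$. Polynomials of degree at most $5$ have arbitrary $1$-jets at three distinct points of $\mathbb A^n$. To prescribe the jet at the first point and kill the other two, use $l_2^2l_3^2l$. Here the three factors are affine linear, and $l_j$ vanishes at the $j$-th point but not at the first.

It follows that
$$T=\{(u_1,u_2,u_3,f):\ df(u_i)\in C,\ \text{the }x(u_i)\text{ are distinct}\}$$
has dimension at most $3n+(\dim V-3n)=\dim V$.

Let $D$ be a component of $Z\setminus Z^\circ$. The general fibre of $D\to\overline{q(D)}$ has some dimension $d\ge1$. Since $x$ is quasi-finite, triples of points in these fibres give a subset of $T$ of dimension $(\dim D-d)+3d$. Thus $\dim D\le\dim V-2$. ∎

A *chart* at $y\in Z^\circ$ is an étale map $S\to V$ with $S$ connected, together with an open subset $P\subset X\times S$, such that:

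- the inverse image $Z'\subset P$ of $Z$ is finite over $S$;
- there is a point $y'\in Z'$ over $y$ with $k(y')=k(y)$, and it is the only point of $Z'$ over its image $s\in S$;
- the extension $k(y')/k(s)$ is purely inseparable.

Charts exist. Choose an étale neighbourhood of $q(y)$ whose residue field is the separable closure of $k(q(y))$ in $k(y)$, and apply the étale local structure of quasi-finite morphisms (EGA IV, 18.12.1).

On a chart, $P\to S$ is ULA relative to the pull-back of $\mathcal F$. The universal function $P\to\mathbb A^1_S$ is transversal to $C\times T_S^*S$ outside $Z'$, and hence ULA there. So (L4) applies and gives a character $\rho\in H^1(S,A)$.

### 4.2. Generic coefficients and uniqueness

Let $z$ be the generic point of $\sigma^{-1}(C_a)$, and let $K_z$ be the perfection of $k(z)$. By Lemma 4.1, $z$ defines a function $f_z$ on $X_{K_z}$ with a rational isolated characteristic point $u_z$.

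A coefficient $\beta$ at $z$ defines a class on a neighbourhood of $z$. Pull it back to the corresponding neighbourhood of $u_z$ in $X_{K_z}$ and take the degree at $u_z$. Call the result $d_z(\beta)\in M(K_z)$. For $\alpha\in\mathsf Z(C)$ we then have
$$d_z\bigl((\sigma^*\alpha)_z\bigr)=(\alpha,df_z)_{u_z}.$$

**Lemma 4.2.** *The map $d_z$ multiplies ranks by the positive integer $(C_a,df_z)_{u_z}$, and it is bijective on the subgroups of rank zero. In particular it is injective.*

*Proof.* The first assertion is compatibility with Chow groups. For the second, take a chart at $z$. Then $s$ is the generic point of $S$. By base change, $d_z$ is the transfer along the purely inseparable extension $k(z)/k(S)$, followed by the isomorphism $M(k(S))\cong M(K_z)$. On $H^1(-,A)$ this transfer is bijective. ∎

Together with (4.1), this gives the following.

**Corollary 4.3.** *An element $\alpha\in\mathsf Z(C)$ is determined by the numbers $(\alpha,df)_u$, where $f$ is a polynomial of degree at most $5$ in the coordinates, over a perfect extension of $k$, and $u$ is a rational isolated characteristic point.* ∎

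### 4.3. Existence

Let $m_a$ be the multiplicity of $C_a$ in $CC(\mathcal F)$. By Saito's Milnor formula, $e(\mathcal F,f_z,u_z)$ has rank $m_a(C_a,df_z)_{u_z}$. So Lemma 4.2 gives a unique coefficient $\beta_z$ of rank $m_a$ such that
$$d_z(\beta_z)=e(\mathcal F,f_z,u_z).\tag{4.2}$$
Let $\beta=(\beta_z)$ be the resulting Rost–Schmid cochain.

*On any chart, the character of $q_*\beta\in M(k(S))$ is $\rho$.* The cochain $\beta$ is a cycle over a dense open subset of $S$. We may therefore apply base change to the perfection $K$ of $k(S)$. This writes $(q_*\beta)|_K$ as a sum of local degrees at the points $u\in Z'_K$. Each $u$ lies over some generic point $z$ of $Z$. The local degree and the local factor at $u$ are obtained from the two sides of (4.2) by restricting to $k(u)$ and applying $\operatorname{tr}_{k(u)/K}$. Hence
$$(q_*\beta)|_K=\sum_{u\in Z'_K}e(\mathcal F,f_K,u),$$
and the claim follows from (L4). In particular, $q_*\beta$ is unramified on $S$.

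*The cochain $\beta$ is a cycle.* Let $y$ be a codimension one point of $Z$. By Lemma 4.1 it lies in $Z^\circ$, so we can take a chart at $y$. Then $s$ has codimension one in $S$. Push-forward is a map of complexes and $y'$ is the only point over $s$. So the transfer of the residue $\partial_{y'}\beta$ along $k(y')/k(s)$ equals $\partial_s(q_*\beta)=0$. The extension is purely inseparable, so this transfer is injective on $\mathbf M_{-1}=\mathbf G_{-1}$. Therefore $\partial_y\beta=0$.

By (4.1), we now have $\beta=\sigma^*\mathcal E_V$ for a unique $\mathcal E_V\in\mathsf Z(C)$, of rank $CC(\mathcal F)$.

*The Milnor formula holds for $f\in V\otimes k'$ at rational points.* A rational isolated characteristic point $u$ gives a $k'$-point $(u,f)$ of $Z^\circ$. Take a chart at its image $y$. The $k'$-point lifts to $y'$, and the corresponding fibre of $Z'\to S$ is the single point $u$. By base change, $(\mathcal E_V,df)_u$ is the restriction of $q_*\beta\in\mathrm{EC}^0(S)$. Its character is the restriction of $\rho$, which by (L4) is the character of $e(\mathcal F,f,u)$. The ranks agree by Saito's formula.

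### 4.4. Gluing

By Corollary 4.3, $\mathcal E_V$ is independent of $V$. It therefore satisfies the formula at rational points for every function on $X_{k'}$. By the same corollary it is independent of the coordinates.

Its pull-back to an affine scheme étale over $X_{k'}$ satisfies the formula for polynomials in the pulled-back coordinates. By Corollary 4.3, this pull-back is the cycle constructed directly on that scheme. So for general $X$ the local cycles glue, by (I1), to a cycle $\mathcal E(\mathcal F)$. It commutes with étale pull-back and with extension of the perfect base field, and it satisfies the formula at all rational isolated characteristic points.

At a non-rational point $u$, both sides are the transfers of the corresponding quantities over $k(u)$. Uniqueness and independence of $C$ follow from Corollary 4.3. This proves Theorem A(1). ∎

## 5. Proof of the pull-back formula

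The assertion is local, so we may shrink the schemes and use Corollary 4.3.

**Lemma 5.1.** *For the projection $\operatorname{pr}:X\times\mathbb A^1\to X$, we have $\mathcal E(\operatorname{pr}^*\mathcal F)\doteq\gamma\operatorname{pr}^!\mathcal E(\mathcal F)$.*

*Proof.* By homotopy invariance and (I3), $\operatorname{pr}^!:\mathsf Z(C)\to\mathsf Z(\operatorname{pr}^\circ C)$ is bijective. Write $\mathcal E(\operatorname{pr}^*\mathcal F)=\operatorname{pr}^!\alpha$.

Put $(\phi,\mu)=(z^2/2,1)$ if $p$ is odd, and $(\phi,\mu)=(z^3,2)$ if $p=2$. The class $\operatorname{eu}(d\phi)$ has degree $\mu$ in $M(k)$. At a rational isolated characteristic point $u$ of a function $f$ over $k'$, (L3) gives
$$\mu\,(\alpha,df)_u\doteq(\operatorname{pr}^!\alpha,d(f+\phi))_{(u,0)}=\mu\gamma\,e(\mathcal F,f,u).$$
Multiplication by $\mu$ is injective on $M(k')$. Now apply Corollary 4.3. ∎

For hypersurfaces we use the classical device of a Lagrange multiplier.

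**Lemma 5.2.** *If $h:Y\hookrightarrow X$ is a smooth, properly $C$-transversal hypersurface, then $\mathbb L\,\mathcal E(h^*\mathcal F)\doteq\gamma\,h^!\mathcal E(\mathcal F)$.*

*Proof.* We may assume that $X$ is affine and $Y=\{g=0\}$. After extending $k$, it suffices to compare intersection numbers with $d(f|_Y)$ at a rational isolated $h^\circ C$-characteristic point $u$, where $f\in\mathcal O(X)$. Shrink $X$ so that $u$ is the only characteristic point of $f|_Y$.

Consider $\tilde f=f+\lambda g$ on $X\times\mathbb A^1_\lambda$. Its characteristic points are given by $g=0$ and $df+\lambda\,dg\in C$. They form a finite set $R$ lying over $u$, because $dh$ is finite on $Y\times_XC$.

Define $w:Y\times\mathbb A^1\to T^*X$ by $w(y,\lambda)=df(y)+\lambda\,dg(y)$. The scheme $Y\times\mathbb A^1$ is the transversal inverse image under $d\tilde f$ of the hypersurface on which the $d\lambda$-component vanishes. It is also the base change of $b:Y\times_XT^*X\to T^*Y$ along $d(f|_Y)$. Applying base change to these two descriptions gives, for $\alpha\in\mathsf Z(C)$,
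$$(\operatorname{pr}^!\alpha,d\tilde f)_R\doteq\deg w^*\alpha\doteq(h^!\alpha,d(f|_Y))_u.\tag{5.1}$$
In both cases $\omega_{Y\times\mathbb A^1}$ is identified with $\omega_X|_Y$ by matching $d\lambda$ with $dg$.

To compute the local factors, let
$$\Sigma=\{\lambda_0(z-f)=\lambda_1g\}\subset X\times\mathbb A^1_z\times\mathbb P^1.$$
The projection $\pi:\Sigma\to X\times\mathbb A^1_z$ is the blow-up along $Y'=\{g=0,\ z=f\}\cong Y$. Let $\mathcal G$ be the pull-back of $\mathcal F$ to $\Sigma$. On the open set $\lambda_0\ne0$, we have $\Sigma=X\times\mathbb A^1_\lambda$ and $z=\tilde f$.

Near $\lambda_0=0$, put $\tau=\lambda_0/\lambda_1$, so that the equation becomes $g=\tau(z-f)$. At $\tau=0$, the conormal line of $\Sigma$ is spanned by $dg-(z-f)\,d\tau$. Suppose that $\xi\in C$ and that $\xi+c\,dz$ lies on this line. Then $c=0$ and $\xi$ is a multiple of $dg$, so $\xi=0$ by transversality of $Y$. Hence $z$ is ULA relative to $\mathcal G$ on $\Sigma\setminus R$.

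The projection formula gives a triangle
$$\operatorname{pr}^*\mathcal F\to R\pi_*\mathcal G\to\mathcal F|_{Y'}(-1)[-2]\to .$$
The function $z$ is ULA relative to the first term. By (L1) and (L2),
$$\sum_{v\in R}e(\operatorname{pr}^*\mathcal F,\tilde f,v)=\mathbb L\,e(h^*\mathcal F,f|_Y,u).$$
Combine this with the Milnor formula, Lemma 5.1 and (5.1). ∎

*Proof of Theorem A(2).* Factor $h$ as the graph $Y\to Y\times X$ followed by the projection. Locally, the projection is an étale map followed by $m$ projections as in Lemma 5.1.

The graph is properly transversal to $T_Y^*Y\times C$. Locally it is a chain of $n$ smooth hypersurfaces. Near the graph, each step of the chain is properly transversal: transversality is an open condition, and cutting by one equation lowers dimensions by at most one.

The two lemmas now give
$$\mathcal E(h^*\mathcal F)=c_{m,n}\,h^!\mathcal E(\mathcal F),$$
with a unit $c_{m,n}\in M(k)$ that depends only on $m$ and $n$.

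To find this unit, use constant sheaves. Lemma 5.1 gives
$$\mathcal E(\Lambda_{\mathbb A^n})=\epsilon\gamma^n[T^*_{\mathbb A^n}\mathbb A^n],\qquad\epsilon\in\{1,\langle-1\rangle\}.$$
If $p=2$, then $\langle-1\rangle=1$. If $p$ is odd, evaluate on $d(\sum x_i^2/2)$; then (L3) gives $\epsilon=1$. Taking for $h$ a constant map $\mathbb A^m\to\mathbb A^n$, we obtain $c_{m,n}=\gamma^{m-n}$. ∎

In particular $\mathcal E(\Lambda_X)=\gamma^n[T_X^*X]$, so $e(\Lambda,f,u)$ is $\gamma^n$ times the local quadratic degree of $df$. This is the shape of the formula of [T3] for odd $p$.

## 6. Proof of the product formula

We may assume that $k$ is infinite. Indeed, if $k$ is finite, pass to its $\mathbb Z_r$-extension for a prime $r\nmid|A|$; restriction is injective on $M(k)$.

### 6.1. A pencil

Let $X\subset\mathbb P^N$ be smooth and projective of dimension $n\ge1$.

**Lemma 6.1.** *There are linear forms $s_0,s_1$ such that $W=X\cap\{s_0=0\}$ and $B=W\cap\{s_1=0\}$ are smooth of codimensions $1$ and $2$ and properly $C$-transversal, and such that $f=s_1/s_0$ has finitely many characteristic points on $X\setminus W$.* (If $n=1$, then $B$ is empty.)

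*Proof.* Consider the covectors of $\mathbb P^N$ at points of $X$ that restrict into $C\cup T_X^*X$. They form a cone of dimension $N$. Its projectivization cannot dominate the dual projective space, so a general hyperplane section is smooth and $C$-transversal. It is properly transversal if it contains the base of no component of $C$. The same argument applied to $W$ gives $B$.

For fixed $s_0$, the pairs $(u,s_1)$ with $d(s_1/s_0)(u)\in C$ form a set of dimension at most $N+1$. Its fibre over a general $s_1$ is therefore finite. ∎

Write $h_W$ and $h_B$ for the inclusions into $X$.

**Lemma 6.2.** *There are $\epsilon_0,\epsilon_2\in\{1,\langle-1\rangle\}$, depending only on $n$, such that every $\alpha\in\mathsf Z(C)$ satisfies*
$$\sum_{u\in X\setminus W}(\alpha,df)_u=\epsilon_0(\alpha,0)_X+\mathsf H\,(h_W^!\alpha,0)_W+\epsilon_2(h_B^!\alpha,0)_B.\tag{6.1}$$

*Proof.* Trivialize $\omega_{T^*X}$ by $\bigwedge_i(dx_i\wedge d\xi_i)$. For a smooth closed $Y\subset X$ we have $\omega_{T_Y^*X}=\omega_X\otimes(\det N_Y)^2$. So the conormal bundle has a Chow–Witt class $[T_Y^*X]$ twisted by $\omega_X$. If $Y=\{x_1=\dots=x_c=0\}$, this class is
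$$\operatorname{eu}(x_1,\dots,x_c,\xi_{c+1},\dots,\xi_n)\otimes dx_1\wedge\dots\wedge dx_n.$$
For $Y=X,W,B$, transversality implies that $C\cap T_Y^*X$ lies in the zero section, and so is proper. Moreover
$$\deg(\alpha\cdot[T_Y^*X])\doteq(h_Y^!\alpha,0)_Y.\tag{6.2}$$
Indeed, by the projection formula and base change, both sides are the degree of the restriction of $\alpha$ to $T_Y^*X=b^{-1}(T_Y^*Y)$.

We now deform the graph of $df$ to a sum of these conormal classes. Put
$$E=\Omega^1_X(\log W)+\mathcal O_X\,df\subset\Omega_X^1(2W).$$
Let $\theta$ be the tautological form on $T^*X$, and consider the section $\theta-t\,df$ of the pull-back of $E$ to $T^*X\times\mathbb A^1_t$. Outside $W$ we have $E=\Omega^1_X$. Along $W$ there are two local descriptions.

Near a point of $W\setminus B$, take coordinates $x=1/f,z_2,\dots,z_n$, and write $\theta=\xi\,dx+\sum\zeta_i\,dz_i$. Then $E$ has the basis $df,dz_i$, and the section has components
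$$(-x^2\xi-t,\ \zeta_2,\dots,\zeta_n).\tag{6.3}$$

Near a point of $B$, take coordinates $x,y,z_3,\dots,z_n$ with $f=y/x$, and write $\theta=\xi\,dx+\upsilon\,dy+\sum\zeta_i\,dz_i$. Then $E$ has the basis $dx/x,df,dz_i$, and the section has components
$$(x\xi+y\upsilon,\ x\upsilon-t,\ \zeta_3,\dots,\zeta_n).\tag{6.4}$$

Thus $E$ is locally free and $\det E=\omega_X\otimes\mathcal O(W)^2$. In the second description, the wedge of the basis is $x^{-2}$ times the coordinate volume form. We obtain a class $\Gamma=\operatorname{eu}(\theta-t\,df)$ twisted by $\omega_X$.

For $t\ne0$, formulas (6.3) and (6.4) show that the section has no zero over $W$. Its zero locus is the graph of $t\,df$ over $X\setminus W$, and it vanishes transversally there.

For $t=0$, the zero locus is $T_X^*X\cup T_W^*X\cup T_B^*X$. It has pure codimension $n$, so $\Gamma_0$ is determined by its generic coefficients:

- Along $T_X^*X$ the coefficient is $1$.
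- Along $T_W^*X$ the function $\xi$ is generically a unit, so (6.3) gives $\mathsf H$.
- Along $T_B^*X$ the first two entries of (6.4) are obtained from $(x,y)$ by a matrix of determinant $-\upsilon^2$, which gives $\langle-1\rangle$.

Hence
$$\Gamma_0=[T_X^*X]+\mathsf H\,[T_W^*X]+\langle-1\rangle[T_B^*X].$$

The support of $\alpha\cdot\Gamma$ lies in the union of $T_X^*X\times\{0\}$ and the finitely many curves $\{(t\,df(u),t)\}$, where $u$ is a characteristic point of $f$. It is therefore proper over $\mathbb A^1$. The push-forward of $\alpha\cdot\Gamma$ lies in $\mathrm{EC}^0(\mathbb A^1)=M(k)$, so its values at $0$ and $1$ agree. Thus
$$\deg(\alpha\cdot\Gamma_0)=\deg(\alpha\cdot\Gamma_1)\doteq\sum_u(\alpha,df)_u.$$
Together with (6.2), this proves (6.1). ∎

For $Y=X,W,B$, put $r_Y=[R\Gamma(Y_{\bar k},\mathcal F)]\in M(k)$.

**Lemma 6.3.** *We have*
$$\sum_{u\in X\setminus W}e(\mathcal F,f,u)=r_X-(1+\mathbb L)\,r_W+\mathbb L\,r_B.\tag{6.5}$$

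*Proof.* Let $\pi:\tilde X\to X$ be the blow-up along $B$, and let $\bar f:\tilde X\to\mathbb P^1$ extend $f$. Consider a point of $\pi^{-1}(W)$. The fibre of $\bar f$ through it is a hyperplane section of $X$ that is smooth at this point, with conormal line in $T_W^*X$ or $T_B^*X$. This fibre is therefore $C$-transversal there. It follows that the pair $(\pi,\bar f)$ is $C$-transversal along $\pi^{-1}(W)$.

So $\bar f$ is ULA relative to $\pi^*\mathcal F$ outside the characteristic points of $f$ on $X\setminus W$. Consequently $K=R\bar f_*\pi^*\mathcal F$ is lisse near $\infty$, and $[K_\infty]=r_W$. The blow-up formula gives $[R\Gamma(\mathbb P^1_{\bar k},K)]=r_X+\mathbb L\,r_B$. Now apply (L5) and (L2). ∎

### 6.2. The induction

We prove Theorem A(3) by induction on $n$. For $n=0$ it is the Milnor formula for $f=0$.

Let $n\ge1$. By Theorem A(2) and the induction hypothesis,
$$(h_W^!\mathcal E(\mathcal F),0)_W=\gamma\,r_W,\qquad(h_B^!\mathcal E(\mathcal F),0)_B=\gamma^2r_B.$$
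For $\alpha=\mathcal E(\mathcal F)$, the left sides of (6.1) and (6.5) agree by the Milnor formula. Put
$$a_1=-(1+\mathbb L)-\mathsf H\gamma,\qquad a_2=\mathbb L-\epsilon_2\gamma^2.$$
Both elements have rank zero, so $a_ir=\operatorname{rk}(r)\,a_i$ for every $r\in M(k)$. We obtain
$$\epsilon_0(\mathcal E(\mathcal F),0)_X-r_X=\chi(W_{\bar k},\mathcal F)\,a_1+\chi(B_{\bar k},\mathcal F)\,a_2.\tag{6.6}$$

The elements $\epsilon_0,a_1,a_2$ depend only on $n$, and the left side does not depend on the projective embedding. Apply (6.6) to $X=\mathbb P^n$, embedded by $\mathcal O(d)$, and to the constant sheaf on a linear subspace $\Pi$. Here $C$ is the conormal bundle of $\Pi$, so $W$ and $B$ are transversal to $\Pi$.

- If $\Pi$ is a point, then $W$ and $B$ miss it. The Milnor formula for the zero function gives $(\mathcal E(\mathcal F),0)_X=1=r_X$. Hence $\epsilon_0=1$.
- If $\Pi$ is a line, the right side of (6.6) is $d\,a_1$. It is independent of $d$, so $a_1=0$.
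- If $n\ge2$ and $\Pi$ is a plane, the right side is now $d^2a_2$. Comparing $d=1,2,3$ gives $3a_2=5a_2=0$, so $a_2=0$. If $n=1$, the term with $a_2$ is absent.

Equation (6.6) now says that $(\mathcal E(\mathcal F),0)_X=r_X$ for every $X$ of dimension $n$ and every $\mathcal F$. This completes the proof of Theorem A. ∎

## 7. Consequences

*Proof of Corollary B.* We follow Beilinson's localization construction [B1]. Put $U=X\setminus Z$ and $C=SS(\mathcal F)$, and take Nisnevich cohomology with coefficients in $\mathbf M_n(\omega_X)$. Since $\nu:U\to T^*X$ factors through the complement of $C$, there are maps
$$R\Gamma_C(T^*X)\longrightarrow\operatorname{fib}\bigl(R\Gamma(T^*X)\xrightarrow{\nu^*}R\Gamma(U)\bigr)\xleftarrow{\ \sim\ }R\Gamma_Z(X).$$
The second map is pull-back along $T^*X\to X$. It is an isomorphism by homotopy invariance.

So $\mathcal E(\mathcal F)$ determines a class in
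$$\mathrm{EC}^n_Z(X,\omega_X)=\bigoplus_i\mathrm{EC}^n_{Z_i}(X,\omega_X).$$
After forgetting supports, this class is the pull-back of $\mathcal E(\mathcal F)$ along the zero section. Let $e_{Z_i}(\mathcal F,\nu)$ be the degree of its $i$-th component. The sum formula is then Theorem A(3), and locality follows from Nisnevich excision. Where $\nu$ extends, $\nu^*$ is inverse to pull-back along $T^*X\to X$, so the class is the ordinary pull-back $\nu^*\mathcal E(\mathcal F)$. The last assertion is Theorem A(1). ∎

*Proof of Proposition C.* (1) The determinant of cohomology takes values in $\Lambda_0^\times\subset A$.

Let $\Phi$ be a complex of local Galois representations defined over $\Lambda_0$, and let $g\in\operatorname{Gal}(\Lambda/\Lambda_0)$. Then $g\psi(x)=\psi(ax)$ for some $a\in\mathbb F_p^\times$. By [T1, Theorem 3.1(3),(4)],
$$g\,\varepsilon_0(\Phi,dt)=\varepsilon_0(\Phi,a\,dt)=(\det\Phi)_{[a]}\,\varepsilon_0(\Phi,dt).$$
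The character $(\det\Phi)_{[a]}$ is multiplicative in $a$, so it is killed by $p-1$. The $p$-primary component of $\varepsilon_0(\Phi,dt)$ is therefore Galois invariant. It takes values in $\mu_{p^\infty}(\Lambda_0)=1$. The hypothesis forces $p$ to be odd, so the signs $\delta_{F'/F}$ also lie in $A$.

(2) Let $F$ be the field in question. The $L$-function has coefficients in $F$ and is rational, so it lies in $F(t)$. Its leading coefficient at infinity is the global epsilon factor
$$\det\bigl(-\mathrm{Frob},R\Gamma(X_{\bar k},\mathcal F)\bigr)^{-1},$$
which therefore lies in $F^\times$. An element of $F^\times$ is determined by its class modulo $\mu_{p^\infty}$.

(3) Increase $N$ so that $p\nmid N+1$, and put $f=x+x^{N+1}$. The derivative $f'=1+(N+1)x^N$ topologically generates a subgroup of $k[[x]]^\times$ isomorphic to $\mathbb Z_p$. So there is a character $\chi$ of $k((x))^\times$ of finite order with $\chi(f')=\zeta$.

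By local class field theory, $\chi$ is the local monodromy of a rank one lisse sheaf on a punctured étale neighbourhood of $0\in\mathbb A^1$. Let $\mathcal F$ be its extension by zero. The functions $x$ and $f$ have the same $N$-jet. Their differentials meet $SS(\mathcal F)$ transversally at the same nonzero covector over $0$. Their local epsilon factors are $\varepsilon_0(\chi,dx)$ and
$$\varepsilon_0(\chi,f'dx)=\chi(f')\,\varepsilon_0(\chi,dx),$$
whose ratio is $\zeta$. ∎

**Comparison with [T1].** Let $k$ be finite and $\Lambda$ be $\ell$-adic, and divide $A$ by its torsion subgroup. The quadratic twists then disappear. Each $\chi_a$ is unramified on a smooth dense open subset of $C_a$, so it becomes geometrically trivial by the Katz–Lang theorem [T1, Theorem 4.4]. After tensoring with $\mathbb Q$, it is the restriction of a character $\xi_a$ of $\operatorname{Gal}(\bar k/k)$. The three parts of Theorem A then become Theorems 1.1–1.3 of [T1] for the cycle $\sum\xi_a\otimes[C_a]$.
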